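\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{defi}[lemma]{\bf Definition}
\newtheorem{prop}[lemma]{\bf Proposition}
\newtheorem{thm}[lemma]{\bf Theorem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On pyramidal groups of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is $m$-pyramidal if it has exactly $m$ involutions and they form one conjugacy class. These groups arise in the study of Kirkman triple systems. Gao and Garonzi asked for which odd integers $m$ every $m$-pyramidal group is solvable, and the answer is known for prime powers. We give a necessary and sufficient condition for every odd $m$. If a nonsolvable $m$-pyramidal group exists, then one exists of the form $A\rtimes H$ with $A$ abelian and $H$ quasisimple, so the answer can be read from Brauer characters. We list the resulting values of $m$ that are free of fourth powers, and we show that the number of all such $m\le y$ is asymptotic to $0.3615\ldots\sqrt y$.
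\end{abstract}

\maketitle

\setlength{\parskip}{2mm}

\section{Introduction}

A Steiner triple system is a family of triples covering each pair of points of a finite set exactly once. It becomes a Kirkman triple system when its triples are arranged into partitions of the point set. Such a system is $m$-pyramidal under a group $G$ of automorphisms if $G$ fixes $m$ points and permutes the others regularly. The case $m=3$ is studied in \cite{BRT} for Steiner systems and in \cite{SMG} for Kirkman systems. Gao and Garonzi \cite[Proposition 1.1]{GG2} showed that a nontrivial group acting in this way on a Kirkman system has the following property. All our groups and modules are finite.

\begin{defi}
A group is $m$-pyramidal if its involutions form a single conjugacy class, of size $m$. It is pyramidal if this holds for some $m\ge1$.
\end{defi}

The number $m$ is necessarily odd. Every $3$-pyramidal group is solvable \cite{GG}. The main theorem of \cite{GG2} says that, for $m=p^k$ with $p\ne7$ an odd prime, all $m$-pyramidal groups are solvable exactly when $k$ is odd or $m=9$. The same paper asks for all the odd integers $m$ with this property.

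Guo and Zhu \cite{GZ} recently removed the hypothesis $p\ne7$. Using work of Yamaki \cite{HY} and of Li and Zeng \cite{LZ}, they proved that if $G$ is nonsolvable and $m$-pyramidal, then $L=(G/O(G))^{(\infty)}$ belongs to the class $\LL$ of groups in Table \ref{table}. Here $O(G)$ is the largest normal subgroup of odd order, and $X^{(\infty)}$ is the last term of the derived series of $X$. They also noted that $m/i(L)$ is a square, where $i(L)$ is the number of involutions of $L$. This leaves open which squares occur, and that is what we determine.

\begin{table}[ht]
\caption{The class $\LL$. The sign $\epsilon=1$ stands for linear groups and $\epsilon=-1$ for unitary groups.}\label{table}
\small
\begin{tabular}{lll|lr}
$L$ & & $i(L)$ & $L$ & $i(L)$\\ \hline
$\SL(2,q)$, $2.A_7$ & $q\ge5$ odd & $1$ & $A_7$ & $105$\\
$\PSL(2,q)$ & $q\ge4$ even & $q^2-1$ & $M_{11}$ & $165$\\
$\PSL(2,q)$ & $5\le q\equiv\epsilon \bmod 4$ & $q(q+\epsilon)/2$ & $M_{22}$ & $1155$\\
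$\PSL^\epsilon(3,q)$ & $q$ even, $\epsilon q\ne-2$ & $(q+\epsilon)(q^3-\epsilon)$ & $J_1$ & $1463$\\
$\PSL^\epsilon(3,q)$ & $q$ odd & $q^2(q^2+\epsilon q+1)$ & $M_{23}$ & $3795$\\
$\PSL^\epsilon(4,q)$ & $\epsilon q\equiv5 \bmod 8$ & $q^4(q^2+1)(q^2+\epsilon q+1)/2$ & $McL$ & $22275$\\
$\Sz(q)$ & $q\ge8$ & $(q-1)(q^2+1)$ & $J_3$ & $26163$\\
${}^2G_2(q)$ & $q\ge27$ & $q^2(q^2-q+1)$ & $O'N$ & $2857239$\\
$G_2(q)$ & $q$ odd & $q^4(q^4+q^2+1)$ & $Th$ & $976841775$\\
${}^3D_4(q)$ & $q$ odd & $q^8(q^8+q^4+1)$ & $Ly$ & $1296826875$
\end{tabular}
\end{table}

For $L\in\LL$, let $\widehat L$ be the largest perfect central extension of $L$ with kernel of odd order. If $H$ is pyramidal, $t\in H$ is an involution and $p$ is an odd prime, put
$$D_p(H)=\{\dim[V,t]\ :\ V\text{ an }\F_pH\text{-module}\}.$$
This is the additive monoid generated by the numbers $f_\varphi\,(\varphi(1)-\varphi(t))/2$, where $\varphi$ is an irreducible $p$-Brauer character of $H$ and $f_\varphi$ is the degree over $\F_p$ of its field of definition. Our main result holds with no restriction on $m$.

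\begin{thm}\label{main}
For every odd positive integer $m$, the following are equivalent.
\begin{enumerate}
\item Every $m$-pyramidal group is solvable.
\item No group $A\rtimes H$, with $A$ abelian of odd order and $H$ quasisimple, is $m$-pyramidal.
\item For each $L\in\LL$ such that $i(L)$ divides $m$, there is an odd prime $p$ whose exponent in $m/i(L)$ does not belong to $D_p(\widehat L)$.
\end{enumerate}
\end{thm}

For a given $m$, condition (3) involves finitely many pairs $(L,p)$, and the ordinary character table is enough when $p\nmid|L|$. For instance, we will see that $M_{22}$ accounts for exactly the numbers $1155s^8$ with $s$ odd. We do not give a closed formula for every monoid $D_p(\widehat L)$, but the theorem has fully explicit consequences.

\begin{thm}\label{fourth}
Let $m$ be odd and not divisible by the fourth power of a prime. A nonsolvable $m$-pyramidal group exists if and only if one of the following holds, where $s$ denotes a positive integer.
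\begin{enumerate}
\item $m=i(L)$ for some $L\in\LL$.
\item $m$ is $15s^2$, $21s^2$, $45s^2$ or $105s^2$.
\item $m$ is $s^2$, $55s^2$ or $63s^2$, and every prime divisor of $s$ is a square (possibly zero) modulo $5$, $11$ or $4$, respectively.
\item $m=1485$, or $m$ is $p^2$ or $p^3(p\pm1)/2$ for a prime $p\ge5$.
\end{enumerate}
\end{thm}

Thus all $m$-pyramidal groups are solvable for $m=15^2$, $91^2$ and $55\cdot7^2$, but not for $m=55^2$ or $55\cdot3^2$. Among all odd $m$, the four families in (2) give almost every value admitting a nonsolvable group.

\begin{thm}\label{count}
The number of odd $m\le y$ for which a nonsolvable $m$-pyramidal group exists is
$$\frac12\left(\frac1{\sqrt{15}}+\frac1{\sqrt{21}}+\frac1{\sqrt{45}}+\frac1{\sqrt{105}}\right)\sqrt y+O\left(\sqrt{y/\log y}\right).$$
\end{thm}

The difficulty in Theorem \ref{main} is that the chief factors of $G$ inside $O(G)$ need not be modules for $\widehat L$. They may be induced from projective representations of subgroups of $L$. We reduce to this situation with an argument of Feit and Tits \cite{FT}. We then show that the large subgroups give nothing new, while the small ones give numbers beyond the last gap of $D_p(\widehat L)$. For $L=\PSL(3,9)$ we pass to a different quasisimple group.

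Section \ref{s:pyr} collects basic facts on pyramidal groups, and Section \ref{s:cov} contains the reduction. In Section \ref{s:quasi} we go through the groups in $\LL$. Theorem \ref{main} is proved in Section \ref{s:main}, and Theorems \ref{fourth} and \ref{count} in Section \ref{s:cor}. The results depend on the classification of the finite simple groups.

\section{Pyramidal groups}\label{s:pyr}

Throughout, $p$ is an odd prime and $t$ is an involution of the pyramidal group under discussion.

\begin{thm}[Theorem 1.2 of \cite{GZ}]\label{structure}
If $G$ is a nonsolvable pyramidal group, then $(G/O(G))^{(\infty)}$ belongs to $\LL$. The groups in $\LL$ are pyramidal.
\end{thm}

The next lemma is a form of \cite[Lemma 2.1(4)]{GG2}.

\begin{lemma}\label{quotient}
Let $N\unlhd G$ have odd order. The map $G\to G/N$ induces a bijection on conjugacy classes of $2$-elements. In particular $G$ is pyramidal if and only if $G/N$ is, and then $i(G)=i(G/N)\prod_V|[V,t]|$, where $V$ runs over the factors of a $G$-chief series of $N$.
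\end{lemma}

\begin{proof}
If $u$ is a $2$-element, Sylow's theorem in $N\langle u\rangle$ shows that the $2$-elements of $Nu$ form one $N$-class. This gives the bijection and the equality $i(G)=i(G/N)\,|N:C_N(t)|$. The group $N$ is solvable, and coprime action gives $|C_N(t)|=\prod_V|C_V(t)|$.
\end{proof}

For a group $X$, let $R(X)$ be the set of restrictions to the $2$-elements of the Brauer characters of $\F_pX$-modules. Call a class function on the $2$-elements of $X$ \emph{admissible} if its restriction to a Sylow $2$-subgroup $P$ lies in $R(P)$. If $\theta$ is admissible for $J\le X$, then the induced function $\theta^X$ is admissible, by Mackey's formula. When $X$ is pyramidal we write
$$d(\psi)=(\psi(1)-\psi(t))/2,$$
so that $D_p(X)=d(R(X))$.

Let $\sigma$ be the Galois automorphism that raises $p'$-roots of unity to the $p$-th power and fixes the roots of unity of $p$-power order. A Brauer character is afforded by an $\F_p$-module if and only if $\sigma$ fixes it. Hence, for an ordinary character $\chi$ of a pyramidal group $X$,
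\begin{equation}\label{galois}
\chi^{\sigma^f}=\chi\quad\Longrightarrow\quad f\,d(\chi)\in D_p(X).
\end{equation}
For $a\ge2$, let $f_a$ be the least $f\ge1$ with $p^f\equiv\pm1 \bmod 2^a$. It divides $2^{a-2}$.

\begin{lemma}\label{div}
Let $\psi$ be an admissible function of a pyramidal group $X$.
\begin{enumerate}
\item If $X$ contains $C_2^k$, then $2^{k-1}$ divides $d(\psi)$.
\item If $u\in X$ has order $2^a>1$ and is conjugate to $u^j$, then the order of the subgroup $\langle p,j\rangle$ of $(\mathbb Z/2^a\mathbb Z)^*$ divides $d(\psi)$. For $a\ge2$ and $j=-1$ this order is $2f_a$.
\item If $X$ contains a central product $Q_{2^{a+1}}\circ Q_8$ of generalized quaternion groups, then $4f_a$ divides $d(\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1. Each nontrivial character of $C_2^k$ occurs in $\psi$ with multiplicity $d(\psi)/2^{k-1}$.

Part 2. The number $d(\psi)$ counts the eigenvalues of $u$ of order $2^a$. Their multiplicities are constant on the orbits of $\langle p,j\rangle$, and these orbits are regular.

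Part 3. The $(-1)$-eigenspace of the central involution is $V_1\otimes V_2$. Here $V_2$ is the absolutely irreducible $\F_pQ_8$-module of dimension $2$, and $V_1$ is an $\F_pQ_{2^{a+1}}$-module on which the involution acts as $-1$. Apply (2) to $V_1$.
\end{proof}

Every group in $\LL$ contains $C_2^2$ or $Q_8$, so for these groups $d(\psi)$ is always even.

Every nonabelian simple group other than $\PSU(3,3)$ is generated by three involutions \cite{MSW}. As in \cite{GR}, this bounds eigenspaces from below.

\begin{lemma}\label{three}
Let $L\not\cong\PSU(3,3)$ be a nonabelian simple pyramidal group.
\begin{enumerate}
\item A nontrivial irreducible $\F_p\widehat L$-module $V$ satisfies $\dim V\le3\dim[V,t]$.
\item Let $\theta$ be admissible for $J\le L$, and let $t$ have $c$ cycles of length $2$ on the cosets of $J$. Then $d(\theta^L)\ge c\,\theta(1)$ and $3c\ge|L:J|-1$.
\end{enumerate}
\end{lemma}

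\begin{proof}
The group $\widehat L$ is generated by conjugates $t_1,t_2,t_3$ of $t$, so $V=\sum[V,t_i]$. In (2), each coset fixed by $t$ contributes at most $\theta(1)$ to $\theta^L(t)$. The $2$-cycles of the $t_i$ are the edges of a connected graph on the cosets.
\end{proof}

Finally we recall a bound of A.~Brauer \cite{AB}.

\begin{lemma}\label{coins}
Let $e_1,\dots,e_k$ be positive integers and $g_i=\gcd(e_1,\dots,e_i)$. Every multiple of $g_k$ greater than $\sum_{i=2}^k(g_{i-1}/g_i-1)e_i-e_1$ lies in the additive monoid generated by the $e_i$.
\end{lemma}

\begin{proof}
For $i=k,\dots,2$ in turn, subtract fewer than $g_{i-1}/g_i$ copies of $e_i$ to reach a multiple of $g_{i-1}$. What remains is a multiple of $e_1$ greater than $-e_1$.
\end{proof}

\section{Odd covers}\label{s:cov}

An \emph{odd cover} of a group $X$ is a group $Y$ with an epimorphism $Y\to X/O(X)$ whose kernel has odd order. This kernel is $O(Y)$. By Lemma \ref{quotient} we may identify class functions on the $2$-elements of $X$, $X/O(X)$ and $Y$. The identification commutes with induction from subgroups containing the kernels. We call a function \emph{basic} for $X$ if it is afforded by an irreducible $\F_pY$-module, for some odd cover $Y$ with $O(Y)$ cyclic.

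\begin{lemma}\label{reduction}
Let $Y$ be an odd cover of $X$. Every $\psi\in R(Y)$ is a sum of functions $\theta^X$, where $\theta$ is basic for a subgroup $J$, and either $J=X$ or $O(X)\le O(M)\le J\le M$ for a maximal subgroup $M$ of $X$.
\end{lemma}

\begin{proof}
We follow the method of \cite{FT}, using induction on $|X|$ and then on $|Y|$. We may assume that $\psi$ is afforded by an irreducible module $V$. Put $Z=O(Y)$. If $Z$ is not faithful on $V$, or has a proper supplement in $Y$, then a smaller cover affords $\psi$. So let $Z$ be faithful and contained in $\Phi(Y)$. In particular $Z$ is nilpotent.

If $V$ is imprimitive, it is induced from a maximal subgroup of $Y$. This subgroup contains $Z$, so it is an odd cover of a maximal subgroup $M\ge O(X)$ of $X$. The induction hypothesis for $M$ gives the result.

If $V$ is primitive, every abelian normal subgroup of $Y$ inside $Z$ is cyclic, by Clifford's theorem. Suppose that a Sylow $\ell$-subgroup of $Z$ is not cyclic. By P.~Hall's theorem \cite[III.13.10]{Hu}, its elements of order dividing $\ell$ form an extraspecial group $E\unlhd Y$. There is an involution $\iota\in\Aut(E)$ inverting $E/Z(E)$, and the automorphisms trivial on $E/Z(E)$ are inner. Hence $\Inn(E)\langle\iota\rangle\unlhd\Aut(E)$, and the Frattini argument shows that the centralizer of $\iota$ complements $\Inn(E)$. Its preimage in $Y$ is a proper supplement to $E$, against $E\le\Phi(Y)$. So $Z$ is cyclic and $\psi$ is basic.
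\end{proof}

Call a group $K$ \emph{rigid} if $K/K^{(\infty)}$ and the Schur multiplier of $K^{(\infty)}$ are $2$-groups. Call a group \emph{tame} if it is solvable, or if its quotient by some normal subgroup of odd order is rigid.

\begin{lemma}\label{basic}
Let $\theta$ be basic for $J$, afforded by the irreducible $\F_pY$-module $W$ with $Z=O(Y)$ cyclic.
\begin{enumerate}
\item Every homomorphism from a rigid group $K$ to $J/O(J)$ lifts to $Y$.
\item If an involution $z\in J^{(\infty)}$ is central modulo $O(J)$, then $\theta(z)=\pm\theta(1)$.
\item If $\theta\notin R(J)$, then $Y$ acts on $W$ as a nonsolvable group, $\theta(1)\ge3$, and $J$ is not tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1. Let $F$ be the fibre product of $K$ and $Y$ over $J/O(J)$, so that $F/Z\cong K$. The preimage of $K^{(\infty)}$ centralizes $Z$, because $\Aut(Z)$ is abelian. By the hypothesis on the multiplier, this preimage is $Z\times F^{(\infty)}$. The product of $F^{(\infty)}$ with a Sylow $2$-subgroup of $F$ is then a complement to $Z$.

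Part 2. Lift $z$ to an involution $z'\in Y^{(\infty)}$. It centralizes $Z$, and $Z\times\langle z'\rangle\unlhd Y$. So $z'$ is central and acts on $W$ as $\pm1$.

Part 3. Let $\overline Y$ be the image of $Y$ in $\GL(W)$. As $\overline Y/O(\overline Y)$ is a quotient of $J$, we have $\theta\notin R(\overline Y/O(\overline Y))$.

Suppose $\overline Y$ is solvable. By the Fong--Swan theorem, $\theta$ is the restriction of an ordinary character. Isaacs \cite{Is} constructed a Galois-invariant set $B_2(\overline Y)$ of irreducible characters, all trivial on $O(\overline Y)$, such that every character agrees on the $2$-elements with a unique nonnegative integral combination of them. By uniqueness, the combination attached to $\theta$ is fixed by $\sigma$. Thus $\theta\in R(\overline Y/O(\overline Y))$, a contradiction.

So $\overline Y$ is nonsolvable. If $\dim W=2$, then $O(\overline Y)$ consists of scalars. Twist $W$ by a homomorphism $\overline Y\to\F_p^*$ of odd order so that its determinant has $2$-power order. This leaves $\theta$ unchanged and makes $O(\overline Y)$ act trivially, again a contradiction. Finally, if $J$ were tame, (1) would make $W$ a $J$-module affording $\theta$.
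\end{proof}

\begin{lemma}\label{dickson}
Let $q$ be odd and let $U\unlhd J$ have odd order. Suppose $J/U$ is a central extension of a subgroup $J_0$ of $\PGL(2,q)$. Then $J$ is tame, unless $q$ is a power of $9$ and $J_0$ is $\PSL(2,9)$ or $\PGL(2,9)$.
\end{lemma}

\begin{proof}
By Dickson's theorem, a nonsolvable $J_0$ is $A_5$, $\PSL(2,q_0)$ or $\PGL(2,q_0)$, with $q$ a power of $q_0$. The multiplier of its socle has order $2$ unless $q_0=9$. Now factor out the odd part of the centre of $J/U$.
\end{proof}

\begin{lemma}\label{parabolic}
Let $M=U\rtimes\GL(2,q)$ with $q$ and $|U|$ odd, and put $z=\diag(-1,-1)$, $w=\diag(1,-1)$. Let $O(M)\le J\le M$, let $\theta$ be basic for $J$, and put $\psi=\theta^M$. Then one of the following holds.
\begin{enumerate}
\item $\psi$ agrees with an element of $R(M)$ at $1$ and at all involutions.
\item $q=9$ and $(\psi(1),\psi(z),\psi(w))=(2j,-2j,0)$ for an integer $j$.
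\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $J$ is not tame. By Lemma \ref{dickson}, $q=9^k$, the index $|M:J|$ is a multiple of $q(q^2-1)/720$, and $z\in J^{(\infty)}U$. So $\psi(z)=\pm\psi(1)$ by Lemma \ref{basic}(2). Let $2^a$ be the $2$-part of $q-1$ and $f$ the order of $p$ modulo $2^a$; then $f\le2^{a-2}\le2k$. Since $w$ is a power of an element of order $2^a$, the number $(\psi(1)-\psi(w))/2$ is a multiple of $f$.

There is an $\F_pM$-module of dimension $f$, factoring through the determinant, on which $z$ acts as $1$ and $w$ as $-1$. If $\psi(z)=\psi(1)$, a sum of copies of this module and of the trivial module gives (1).

Let $\psi(z)=-\psi(1)$. Then $\psi(w)=0$, as $w$ is conjugate to $zw$, and $\psi(1)=2fr$ for an integer $r$. For $q=9$ this is (2). The group $\GL(2,q)$ has irreducible characters of degrees $q+1$ and $q-1$, fixed by $\sigma^f$, in which $z$ acts as $-1$. They come from a character of $\F_q^*$ of order $2^a$ paired with the trivial one, and from a character of $\F_{q^2}^*$ of order $2^{a+1}$. So it is enough to write $r$ as a nonnegative combination of $(q+1)/2$ and $(q-1)/2$. If $q=81$, then $41$ divides $|M:J|$ and hence $r$. If $k\ge3$, then $\theta(1)\ge2$, and we may assume $\theta(1)\ge3$ by Lemma \ref{basic}(3). Thus $r\ge q(q^2-1)/(960k)\ge(q^2-1)/4$, and Lemma \ref{coins} applies.
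\end{proof}

\section{Quasisimple groups}\label{s:quasi}

This section is occupied by the proof of the following proposition.

\begin{prop}\label{key}
Let $L\in\LL$, $L\not\cong\PSL(3,9)$, and let $G$ be an odd cover of $L$. Then $D_p(G)\subseteq D_p(\widehat L)$.
\end{prop}

Put $X=\widehat L$ and $D=D_p(X)$. The group $X$ is rigid. By Lemmas \ref{reduction} and \ref{basic}, we only need to show that
$$d:=d(\theta^X)\in D$$
when $O(X)\le O(M)\le J\le M$, the subgroup $M$ is maximal in $X$, and $\theta\notin R(J)$ is basic for $J$. Keep the notation $Y,W$ of Lemma \ref{basic}. Then $J$ is not tame and $\theta(1)\ge3$. If $L$ is simple and not $\PSU(3,3)$, Lemma \ref{three} gives
\begin{equation}\label{index}
d\ge\theta(1)(|X:J|-1)/3\ge|X:J|-1.
\end{equation}

An ordinary character $\chi$ has \emph{type} $(\chi(1),\chi(t))$. Each character we list gives an element of $D$ by \eqref{galois}, and it is rational-valued unless we say otherwise. Maximal subgroups are taken from \cite{Atlas} and \cite[Chapter 8]{BHR}, and characters from \cite{Atlas} and the generic tables in \cite{Chevie}. In $\SL^\epsilon(3,q)$, $\GL^\epsilon(4,q)$, $G_2(q)$ and ${}^3D_4(q)$ with $q$ odd, the values at $t$ can be computed from the formula for Deligne--Lusztig characters \cite[Proposition 7.5.3]{Ca}. In these groups it reads
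$$R_T(\lambda)(t)=\pm\frac{|C(t)|_{q'}}{|T|}\sum_{t'}\lambda(t').$$
Here $C(t)$ is the centralizer of $t$, the sum is over the conjugates $t'$ of $t$ in the torus $T$, and the sign is that of $R_T(\lambda)(1)$.

\subsection{Step 1} Characteristic $2$ and some small groups.

Let $L$ be $\PSL(2,2^k)$, $\Sz(q)$, $\PSU(3,3)$, $J_1$, $A_7$ or $2.A_7$. Then every subgroup of $X$ containing $O(X)$ is tame, and there is nothing to prove. In the last two cases this uses the fact that the preimage of $A_6$ in $X$ is perfect.

Let $L=\PSL^\epsilon(3,q)$ with $q$ even. The character of type $(q^2+\epsilon q,\epsilon q)$ gives $q^2/2\in D$, and we claim that $q^2/2$ divides $d$. For $\epsilon=1$, apply Lemma \ref{div}(1) to an elementary abelian subgroup of order $q^2$. For $\epsilon=-1$, a Sylow $2$-subgroup has elementary abelian centre of order $q$, and its irreducible characters that are nontrivial on the centre have degree $q$. So $q$ divides the multiplicity $2d/q$ of a nontrivial character of the centre.

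The groups $\PSU(4,3)$, $M_{22}$, $M_{23}$ and $McL$ contain $C_2^4$, so $8\mid d$. Each has a character of type $(21,5)$ or $(22,6)$, so $8\in D$.

\subsection{Step 2} The other sporadic groups.

Let $L=M_{11}$. Then $d$ is even and at least $10$, and the type $(10,2)$ gives $4\in D$. The characters of type $(10,-2)$ have field $\mathbb Q(\sqrt{-2})$, so $6\in D$ if $p\equiv1,3\bmod 8$. For the other $p$ we have $4\mid d$ by Lemma \ref{div}(2), since an element of order $8$ is conjugate to its cube.

The groups $J_3$ and $Ly$ contain $C_2^4$, so $8\mid d$. The group $3.J_3$ has a character of type $(18,2)$ fixed by $\sigma^2$, and one of type $(2754,-14)$. Thus $16,1384\in D$, while $d\ge6155$ by \eqref{index}. The group $Ly$ has a character of type $(2480,-16)$ fixed by $\sigma^2$, and one of type $(45694,110)$. Thus $2496,22792\in D$, while $d\ge8835155>311\cdot22792$. In both cases the two numbers have greatest common divisor $8$, and Lemma \ref{coins} gives $d\in D$.

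For $Th$ and $O'N$ we use a standard consequence of Brauer's characterization of characters. The function $g\mapsto\theta^X(g_2)$, where $g_2$ is the $2$-part of $g$, is a generalized character of $L$. It is fixed by $\sigma$. So $d$ is an integral combination of the numbers $f\,d(\chi)$, where $\chi$ is an irreducible character of $L$ and $f$ is the length of its $\sigma$-orbit.

For $Th$, every $d(\chi)$ is divisible by $128$, and the type $(248,-8)$ gives $128\in D$.

For $O'N$, every $d(\chi)$ is divisible by $16$, apart from two characters of type $(64790,70)$ and two of type $(169290,90)$. These have $d(\chi)\equiv8\bmod16$. Hence $8\mid d$, and if $16\nmid d$ then $\sigma$ fixes one of the four, so that $32360$ or $84600$ lies in $D$. The group $3.O'N$ has a character of type $(342,6)$ fixed by $\sigma^2$, and one of type $(10944,64)$. They give $336,5440\in D$, with greatest common divisor $16$. By Lemma \ref{coins} it suffices to have $d\ge20\cdot5440+84600=193400$. This follows from \eqref{index} unless $J/O(X)\cong\PSL(3,7).2$, of index $122760$. The only nontrivial irreducible representations of $\SL(3,7)$ of degree less than $6$ are the natural one and its dual, and $J$ interchanges them. So $\theta(1)\ge6$ in this case, and \eqref{index} again suffices.

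\subsection{Step 3} $L=\SL(2,q)$ or $\PSL(2,q)$, with $q$ odd.

By Lemma \ref{dickson}, $q=9^k$ with $k\ge2$, and $|X:J|$ is $q(q^2-1)/720$ or half of this number. Let $2^a$ be the $2$-part of $q-1$.

Let $L=\SL(2,q)$ and $f=f_a$. Then $2f\mid d$ by Lemma \ref{div}(2). The faithful characters of degree $(q-1)/2$, and the character induced from a linear character of order $2^a$ of a Borel subgroup, show that $q-1$ and $f(q+1)$ lie in $D$. So $D$ contains all multiples of $2f$ above $(q^2-1)/2$. By Lemma \ref{basic}(2), $d$ is $0$ or $|X:J|\theta(1)$. The latter exceeds $(q^2-1)/2$ if $q\ge729$. If $q=81$, it is divisible by $41$, and hence by $82f\in D$.

Let $L=\PSL(2,q)$ and $f=f_{a-1}$, so that again $2f\mid d$. Since $q$ is a square, the characters of type $((q+1)/2,1)$ are rational. There is also a character of type $(q+1,-2)$ fixed by $\sigma^f$. Thus $D$ contains $e_1=(q-1)/4$ and $e_2=f(q+3)/2$, with greatest common divisor $2f$. The bound in Lemma \ref{coins} is $(q-1)(q+3)/16-e_1-e_2$. For $q=81$ it is at most $358$, while $d\ge368$ by \eqref{index}. For $q\ge729$ we have $d\ge(q^2-1)/2$, which is also enough.

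\subsection{Step 4} $L=\PSL^\epsilon(3,q)$ with $q$ odd, other than $\PSU(3,3)$ and $\PSL(3,9)$.

Here $X=\SL^\epsilon(3,q)$. Put $x=\epsilon q$, let $2^a$ be the $2$-part of $q^2-1$, and let $f\ge1$ be least with $p^f\equiv1$ or $x\bmod2^a$. An element of order $2^a$ is conjugate to its $x$-th power, so $2f\mid d$. There are characters of types
$$(x^2+x,\ x+1),\qquad(x^2+x+1,\ -x),\qquad(|x^3-1|,\ -|x-1|).$$
The last two are attached to linear characters of largest $2$-power order of the cyclic groups of orders $q-\epsilon$ and $q^2-1$. They need not be rational, but $\sigma^f$ fixes them. So $D$ contains
$$e_1=\frac{q^2-1}2,\qquad e_2=f\left(\frac{(x+1)^2}2+\frac{|x-1|(x^2+x+2)}2\right).$$
An odd prime dividing $e_1$ divides exactly one of the two summands. One summand is $2$ modulo $4$ and the other is $0$ modulo $4$. Hence $\gcd(e_1,e_2)=2f$, and $D$ contains all multiples of $2f$ above $q^5/4$.

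If $M$ is parabolic, then $\epsilon=1$ because $J$ is nonsolvable, and Lemma \ref{parabolic} gives $d\in D$. Assume that $M$ is not parabolic. By \cite{Mi}, either $J$ is reducible or $J^{(\infty)}$ is one of $\Omega(3,q_0)$, $A_5$, $\PSL(2,7)$, $3.A_6$, $3.A_7$, $\SL^\pm(3,q_0)$. In the irreducible case $J/J^{(\infty)}Z(X)$ is a $2$-group, unless $J/Z(X)\cong\PGL^\pm(3,q_0)$ with $q_0\ge5$ and $q$ a power of $q_0^3$. In that exceptional case $|X:J|>q^{16/3}/4>q^5$, and we are done by \eqref{index}.

The only other way for $J$ not to be tame is that $q$ is a power of $9$ and $J$ is reducible or orthogonal, with a composition factor $A_6$. Then $|J|\le720(q+1)$, unless $\epsilon=1$ and $J$ lies in a parabolic subgroup of a subfield subgroup $M$, when $|J|\le720q^{3/2}$. For $q\ge81$ we get $|X:J|>q^5/2$, which suffices. For $\PSU(3,9)$ we get $|X:J|\ge5913$. Here the second character above is rational, so $D$ contains $40$, $32$ and $370f$, and the bound in Lemma \ref{coins} is below $1300$.

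\subsection{Step 5} $L={}^2G_2(q)$.

The only subgroups that are not tame are the copies of ${}^2G_2(3)$, of order $1512$. We have $4\mid d$ by Lemma \ref{div}(1). The types $(q^2-q+1,-1)$ and $(q^3,q)$ give the elements $(q^2-q+2)/2$ and $(q^3-q)/2$ of $D$, with greatest common divisor $4$. The bound in Lemma \ref{coins} is below $q^5/16$, and $d\ge q^3(q^3+1)(q-1)/1512-1>q^5/16$.

\subsection{Step 6} $L=G_2(q)$ or ${}^3D_4(q)$.

Put $h=1$ in the first case and $h=3$ in the second, and let $n=q^{2h+2}+q^{h+1}+1$. Choose $x=\pm q$ with $x\equiv1\bmod4$, let $2^a$ be the $2$-part of $x-1$, and put $f=f_a$. The centralizer of $t$ contains $\SL(2,q^h)\circ\SL(2,q)$, so $4f\mid d$ by Lemma \ref{div}(3). We use three characters.
\begin{enumerate}
\item A unipotent character, of type $(qn/3,q)$ if $h=1$ and $(q^5-q^3+q,q)$ if $h=3$.
\item The semisimple character of an involution of the dual group, of type $(n,\ x^h+x+1)$.
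\item The semisimple character of an element of order $2^a$ in a long root subgroup $\SL(2,q)$ of the dual group. It has type $(|x+1|n,\ -|x+1|x^h)$. The element is conjugate to its inverse, so $\sigma^f$ fixes this character, which need not be rational.
\end{enumerate}
Thus $D$ contains $e_1=q(q^2-1)(q^2+2)/2$ if $h=1$, and $e_1=q^3(q^2-1)/2$ if $h=3$. It also contains
$$e_2=(n-x^h-x-1)/2,\qquad e_3=f|x+1|(n+x^h)/2.$$
The quotient $2e_2/(x(x-1))$ is $x^2+x+2$ or $x^6+x^5+x^4+x^3+2x^2+x+1$, respectively. It is even, and coprime to the odd number $e_1/(q|x-1|)$. So $g_2=q|x-1|$. Since $n+x^h$ is $1$ modulo $q$ and $4$ modulo $x-1$, we get $g_3=4f$. The bound in Lemma \ref{coins} is at most
$$\frac{e_1e_2}{q|x-1|}+\frac{q(q^2-1)(n+x^h)}8<\frac23\,q^{2h+5}.$$
By \eqref{index} we may therefore assume that $|X:J|\le q^{2h+5}$.

If $L={}^3D_4(q)$, this forces $M$ to be the parabolic subgroup of index $(q+1)n$, with $|M:J|<q^2$. Then $J$ involves $\PSL(2,q^3)$ and is tame by Lemma \ref{dickson}, a contradiction.

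If $L=G_2(q)$, then $M/O(X)$ is parabolic or $\SL^\pm(3,q).2$. In the second case $|M:J|<q^2$, so $J/O(X)$ contains $\SL^\pm(3,q)$ and $J$ is tame. In the first case the Levi factor is $\GL(2,q)$, and we are done unless Lemma \ref{parabolic}(2) holds. Then $q=9$ and $|X:M|=66430$. Among the cosets fixed by $t$, there are $10$ at which $t$ corresponds to $z$, and at the others it corresponds to $w$. Hence $d=66440j$. The group $G_2(9)$ has unipotent characters of types $(19929,9)$, $(7008,-32)$ and $(26208,-32)$, and
$$66440=5\cdot9960+3520+13120\in D.$$

\subsection{Step 7} $L=\PSL^\epsilon(4,q)$, with $x=\epsilon q\equiv5\bmod8$ and $q>3$.

Here $X=L$ contains $C_2^4$, so $8\mid d$. Let $t$ be the image of $\diag(1,1,-1,-1)$ and put $n=(x^2+1)(x^2+x+1)$. The group $\GL^\epsilon(4,q)$ has the following rational characters, all trivial on the centre of $\SL^\epsilon(4,q)$. The first two are unipotent. The others are the semisimple characters of the elements with characteristic polynomials $(\xi-1)^2(\xi^2+1)$ and $\xi^4+1$.
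$$\begin{array}{l|l|l}
\text{type}&e_i&g_i\\ \hline
(|x^3+x^2+x|,\ |2x+1|)&(q^2-1)|x+1|/2&e_1\\
(q^4+q^2,\ q^2+1)&(q^4-1)/2&q^2-1\\
(|x+1|n,\ -2x|x+1|)&|x+1|(n+2x)/2&4|x+1|\\
((x-1)^2n,\ -2(x-1)^2)&(x-1)^2(n+2)/2&8
\end{array}$$
The last column follows from $8\mid e_i$, $n+2x\equiv8\bmod(x-1)$ and $n+2\equiv4\bmod(x+1)$. By Lemma \ref{coins}, $D$ contains all multiples of $8$ above $q^7/2$. Applied to $e_1,e_2,e_3$ only, the lemma gives
\begin{equation}\label{short}
\epsilon=1,\quad\tfrac{q+1}2\mid d,\quad d>q^6/8\qquad\Longrightarrow\qquad d\in D.
\end{equation}

We may assume that $|X:J|\le q^7$. Then $M$ is parabolic, or of symplectic type, or $\epsilon=-1$ and $M$ is the stabilizer of a nonsingular point. In the symplectic case $J$ contains $\PSp(4,q)$ and is tame. If $\epsilon=-1$ and $M$ is parabolic, Lemma \ref{dickson} shows that $q\ge27$ is a power of $3$, that $M$ involves $\PSL(2,q^2)$, and that $|X:J|\ge q^6(q^4-1)/1440>q^7$. Two cases remain.

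\emph{Case 1: $M$ is the stabilizer of a point or a hyperplane, nonsingular if $\epsilon=-1$.} Let $U$ be the unipotent radical of $M$, which is trivial if $\epsilon=-1$. Then $M/U$ is isomorphic to the group of matrices in $\GL^\epsilon(3,q)$ whose determinant has odd order. We first reduce to the case where $J/U$ contains $S=\SL^\epsilon(3,q)$.

If $\epsilon=-1$, this holds because $|X:M|=q^3(q-1)(q^2+1)$, so that $|M:J|<q^2$. Let $\epsilon=1$. The involution $t$ fixes $2(q+1)$ of the $(q+1)(q^2+1)$ cosets of $M$, and $M$ has one class of involutions, so $q+1$ divides $d$. By \eqref{index} and \eqref{short} we may assume that $|M:J|<q^3$. Then $J/U$ either contains $S$ or is reducible, and in the second case $J$ is tame by Lemma \ref{dickson}.

By Lemma \ref{basic}(1), $W$ is an $\F_pS$-module. All the $2$-elements of $J/U$ lie in $S$, and $\theta\notin R(J)$. So some $S$-composition factor of $W$ does not extend to an $\F_p\GL^\epsilon(3,q)$-module.

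This is impossible if $p\mid q$. Indeed, by Steinberg's theorem an irreducible $\overline{\F}_pS$-module is a tensor product of Frobenius twists of modules with restricted highest weights $(\alpha,\beta)$. Replace each factor by the $\GL_3$-module of highest weight $(\alpha,0,-\beta)$. This gives an extension to $\GL^\epsilon(3,q)$, and the construction commutes with Frobenius twists. Hence $\sigma$-invariant Brauer characters have $\sigma$-invariant extensions.

So $p\nmid q$. If $\epsilon=-1$, then $q\ge11$, and a nontrivial irreducible $S$-module has dimension at least $q^2-q$ by \cite{LS}. Thus \eqref{index} gives $d>q^7$. Let $\epsilon=1$. By \cite[Theorem 1.1]{GT}, a nontrivial irreducible $\overline{\F}_pS$-module of dimension less than $(q-1)(q^2-1)/3$ is a Weil module. Restriction is a bijection from the nontrivial composition factors of the permutation module of $\GL(3,q)$ on $\F_q^3$ to the Weil modules. So these also extend compatibly with $\sigma$. It follows that $\theta(1)\ge(q-1)(q^2-1)/3$. As $t$ has $e_1$ cycles of length $2$ on the cosets of $M$, Lemma \ref{three} gives $d\ge e_1\theta(1)\ge(q^2-1)^3/6>q^6/8$. Now \eqref{short} applies.

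\emph{Case 2: $\epsilon=1$ and $M$ is the stabilizer of a line.} Here $|X:M|=n$ and $M/O(M)\cong(\SL(2,q)\circ\SL(2,q)).2$. Modulo its centre $\langle z\rangle$, this group is a subdirect product of two copies of $\PGL(2,q)$. Let $J_1,J_2$ be the projections of $\overline J=J/O(M)$, with $J_1$ nonsolvable. Note that $3\nmid q$. If $J_2$ is nonsolvable or has a normal $2$-complement, then $J$ is tame. So $J_2$ is $A_4$ or $S_4$, by Dickson's theorem.

It follows that $N=\overline J^{(\infty)}$ lies in the first factor $\SL(2,q)$ and contains $z$, and that $\overline J$ has a normal subgroup $B\cong\SL(2,3)$ in the second factor. Let $H$ be the product of $N$ and a Sylow $2$-subgroup of $\overline J$. Then $H$ is rigid, $\overline J=HB$, and $Q=H\cap B\cong Q_8$. By Lemma \ref{basic}, $W$ is an $H$-module on which $z$ acts as $\pm1$.

Suppose that $z$ acts as $-1$. Then $\F_pQ/(1+z)\cong M_2(\F_p)$ acts on $W$. The embedding of $Q$ in this algebra extends uniquely to a homomorphism $B\to\SL(2,p)$, which makes $B$ act on $W$. By uniqueness, this action is compatible with conjugation by $H$. So $W$ is a module for $HB=\overline J$. It affords $\theta$, since $H$ contains a Sylow $2$-subgroup. This contradicts $\theta\notin R(J)$.

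So $z$ acts as $1$. The involution $t$ fixes its two eigenspaces, at which it corresponds to $z$, and a single $C_X(t)$-orbit of $(q+1)^2$ further lines. With $\psi=\theta^M$ we get $2d=(n-2)\psi(1)-(q+1)^2\psi(t')$ for an involution $t'\in M$. Since $q+1$ divides $n-2$, the number $(q+1)/2$ divides $d$. Finally $d\ge nq(q^2-1)/24-1>q^6/8$ by \eqref{index}, and \eqref{short} applies.

All the groups in Table \ref{table} other than $\PSL(3,9)$ have now been treated, and Proposition \ref{key} is proved.

\section{Proof of Theorem \ref{main}}\label{s:main}

Write $v_p(r)$ for the exponent of $p$ in $r$. We say that $L\in\LL$ \emph{realizes} $m$ if $i(L)$ divides $m$ and $v_p(m/i(L))\in D_p(\widehat L)$ for all odd primes $p$. Condition (3) of the theorem says that no group in $\LL$ realizes $m$. We first deal with the group left out of Proposition \ref{key}.

\begin{prop}\label{nine}
If $G$ is an odd cover of $L=\PSL(3,9)$, then $\PSL(2,13)$ realizes $i(G)$.
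\end{prop}

\begin{proof}
By Lemma \ref{quotient}, $i(G)=91\cdot3^4\cdot\prod p^{k_p}$ with $k_p\in D_p(G)$, and each $k_p$ is even. The group $K=\PSL(2,13)$ has $91$ involutions. It has a rational character of type $(13,1)$, and two characters of type $(7,-1)$ with field $\mathbb Q(\sqrt{13})$. So $D_p(K)$ contains $6$ and $8$, hence every even number from $12$ on. Since $3$ is a square modulo $13$, also $4\in D_3(K)$, and therefore $k_3+4\in D_3(K)$.

Let $p\ne3$. By Lemmas \ref{reduction} and \ref{basic} and inequality \eqref{index}, $k_p$ is a sum of elements of $D_p(L)$ and of numbers that are at least $90$. A nontrivial irreducible $\F_pL$-module has dimension at least $80$ by \cite{LS}, so the nonzero elements of $D_p(L)$ exceed $26$ by Lemma \ref{three}(1). Thus $k_p\in D_p(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2).

Suppose that $L$ realizes $m$. For each prime $p$ dividing $m/i(L)$, choose an $\F_p\widehat L$-module $V_p$ with $\dim[V_p,t]=v_p(m/i(L))$. Let $A$ be the direct sum of the $V_p$. By Lemma \ref{quotient} we have $i(\widehat L)=i(L)$, and $A\rtimes\widehat L$ is $m$-pyramidal. (Compare \cite[Proposition 5.1]{GG2}.) So (2) implies (3).

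Now let $G$ be nonsolvable and $m$-pyramidal. By Theorem \ref{structure}, $L=(G/O(G))^{(\infty)}$ lies in $\LL$. Its preimage $G_0$ is a normal subgroup of even order, so it contains all $m$ involutions. It is an odd cover of $L$. Lemma \ref{quotient} shows that $i(L)$ divides $m$ and that $v_p(m/i(L))\in D_p(G_0)$ for all $p$. By Propositions \ref{key} and \ref{nine}, either $L$ or $\PSL(2,13)$ realizes $m$. So (3) implies (1).
\end{proof}

\section{Proof of Theorems \ref{fourth} and \ref{count}}\label{s:cor}

\begin{lemma}\label{two}
Let $L\in\LL$. Then $2\in D_p(\widehat L)$ if and only if one of the following holds.
\begin{enumerate}
\item $L$ is $A_5$, $\PSL(2,7)$, $A_6$ or $A_7$.
\item $L$ is $\SL(2,5)$, $\PSL(2,11)$ or $\PSU(3,3)$, and $p$ is a square (possibly zero) modulo $5$, $11$ or $4$, respectively.
\item $L$ is $\SL(2,p)$, $\PSL(2,p)$, $\PSL(2,p^2)$ or $\PSL(3,p)$, or $(L,p)=(M_{11},3)$.
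\end{enumerate}
\end{lemma}

\begin{proof}
The groups in (1) act on $5$, $7$, $6$ and $7$ points with $t$ a product of two transpositions, so the permutation modules work for every $p$. Assume now that $L$ is not in (1).

As $L$ contains $C_2^2$ or $Q_8$, the dimension of $[V,t]$ is even over every field of odd characteristic. So $2\in D_p(\widehat L)$ if and only if some absolutely irreducible $\F_p\widehat L$-module $V$ has $\dim[V,t]=2$. If $L$ is not simple, this means that $\dim V=2$. By Dickson's theorem, $L$ is then $\SL(2,p)$, or $\SL(2,5)$ with $p\equiv\pm1\bmod5$.

If $L$ is simple, it has $2$-rank $2$ by Lemma \ref{div}(1), and it is not $\PSU(3,4)$ by Step 1. So $L$ is $M_{11}$, $\PSL(2,q)$ or $\PSL^\epsilon(3,q)$ with $q$ odd. In $\PSU(3,3)$ an element of order $8$ is conjugate to its fifth power, which forces $p\equiv1\bmod4$. Conversely, this group has a character of type $(7,3)$ with field $\mathbb Q(\sqrt{-1})$.

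For the other groups $\dim V\le6$, by Lemma \ref{three}(1). In the defining characteristic, Steinberg's theorem leaves only $\PSL(2,p)$, $\PSL(2,p^2)$ and $\PSL(3,p)$. Their modules of dimensions $3$, $4$ and $3$ have the required property. In the remaining cases, the tables in \cite{HM} leave only the modules of dimension $5$ for $\PSL(2,11)$, with field $\F_p(\sqrt{-11})$, and for $M_{11}$, with field $\F_3$. Their Brauer characters take the value $1$ at $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourth}]
All elements of $D_p(\widehat L)$ are even. So $L$ realizes $m$ if and only if $m=i(L)s^2$, where $s$ is squarefree and $2\in D_p(\widehat L)$ for all $p\mid s$. The case $s=1$ is item (1) of the theorem. The three items of Lemma \ref{two} give items (2), (3) and (4). The groups $\PSL(2,p^2)$ and $\PSL(3,p)$ with $s=p$ do not appear, since they make $m$ divisible by $p^4$.
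\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
The groups in Lemma \ref{two}(1) realize exactly the numbers $15s^2$, $21s^2$, $45s^2$ and $105s^2$ with $s$ odd. These four sets are disjoint, and they give the main term with error $O(1)$.

Let $m=i(L)s^2\le y$ be realized by another group $L$. Write $s=s_1s_2$, where $s_1$ is the product of the primes dividing $s$ exactly once and $s_2$ is powerful. Then $2\in D_p(\widehat L)$ for all $p\mid s_1$. Recall that there are $O(\sqrt r)$ powerful numbers up to $r$.

Suppose that $L$ is in Lemma \ref{two}(2) or that $i(L)=1$. Then $i(L)$ is $1$, $55$ or $63$. Moreover $s_1$ is a prime, or has no prime divisor in one of three fixed unions of residue classes, each containing half of the primes. By the upper bound sieve \cite[Theorem 2.2]{HR}, there are $O(r/\sqrt{\log r})$ such $s_1\le r$. Summing over $s_2\le\sqrt r$ gives the same bound for the number of $s\le r$, and the terms with $s_2>\sqrt r$ add $O(r^{3/4})$. Taking $r=\sqrt y$, these groups contribute $O(\sqrt{y/\log y})$ values of $m$.

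For each remaining $L$, Lemma \ref{two} leaves at most two values of $s_1$, so $L$ contributes $O((y/i(L))^{1/4})$ values of $m$. The simple groups of Lie type in Table \ref{table} have $i(L)\ge q(q-1)/2$, so there are $O(2^{j/2}/j)$ simple groups in $\LL$ with $2^j\le i(L)<2^{j+1}$. Summing $(2^{j/2}/j)(y/2^j)^{1/4}$ over $2\le2^j\le y$ gives $O(\sqrt y/\log y)$.
\end{proof}

\end{document}
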